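\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\def\R{{\bf R}}
\def\N{{\bf N}}
\def\cR{{\cal R}}
\def\cU{{\cal U}}
\def\cM{{\cal M}}

\title{Random metric spaces in independent coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vershik's theorem that the random distance matrix
is almost surely universal, so that the random metric space is isometric
to the Urysohn space. The columns of the matrix are the images of a dense
sequence under a continuous surjection, and a matrix with dense columns
can be realized directly by a dense sequence in the Urysohn space.
Both steps rest on one elementary inequality.
\end{abstract}

\begin{center}
CONTENTS
\end{center}

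1. Introduction. Randomness, density, and universality.

2. Coordinates on the cone of distance matrices. The random matrix.

3. Universal matrices and dense sequences in the Urysohn space.

4. The main theorem: almost every matrix is universal.

Appendix. Existence of the Urysohn space.

\section{Introduction. Randomness, density, and universality}

Some random constructions produce, up to isomorphism, only one object.
The best known example is the countable random graph of Erd\H{o}s and
R\'enyi \cite{ER}. A.~M.~Vershik \cite{V1,V2} found its metric
counterpart. Build a metric on the positive integers one distance at a
time, taking the distances to the first point independent with a law of
full support, and every other distance uniform in the interval that the
triangle inequalities leave for it. {\it With probability one, the distance
matrix is universal and the completion of the resulting space is the
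Urysohn space} \cite[Theorem 4]{V2}. Our purpose is to prove this theorem
as simply as its prototype for graphs.

For graphs, one notes that independent coin tosses produce every finite
pattern, and then builds an isomorphism point by point. For metrics there
is an obstacle at each step. First, the distances are dependent, and the
set of possible patterns is itself random. In \cite{V2} this is handled
by a stationarity lemma, an induction on supports, and the ergodic theorem.
Second, patterns occur only approximately. The usual remedy, which goes
back to Urysohn \cite{U}, is to transfer the approximate extension property
to the completion, make it exact by means of Cauchy sequences, and then
run a back-and-forth argument; see \cite[Theorem 3]{V2},
\cite[Fact 16]{KS}, and the expositions \cite{M,P}. Usvyatsov's
model-theoretic treatment \cite{Us}, which concerns other measures, also
refers to Urysohn's argument for this step.

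We avoid both obstacles. In the second section we record each distance
by its relative position in its interval. These positions are independent,
and they range over a fixed product of intervals. The map back to distances
is continuous and onto, so it preserves density. Hence no conditioning and
no ergodic theory are needed. In the third section we place the integers
in the Urysohn space, with exactly the right distances, so that they come
close to each point of a dense set. This takes a single induction, with no
Cauchy sequences and no accumulating errors. In the fourth section we
combine the two facts and also deduce Vershik's genericity theorems.
The only result we assume is the existence of the Urysohn space, which
the statement of the theorem presupposes. Even this is proved in the
Appendix.

The theorems are Vershik's; only their proofs are at issue here, and
several ingredients are old. Lemma 1 is the amalgamation lemma of
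\cite{V2}, reproved below. Using the left end of its interval to place
one point close to another is the device of the classical argument
(see \cite{M}). Writing a random vector as a triangular function of
independent uniform variables is standard \cite{Ro}, and such variables
appear in the proof of \cite[Lemma 5]{V2}, where they serve to establish
stationarity. Ben Yaacov \cite{BY} removed limit constructions from metric
back-and-forth arguments in much greater generality, by developing a
calculus of approximate isometries. Our contribution is to replace the
ergodic argument by Lemma 2, and the study of the completion by the direct
proof of Theorem 1.

\section{Coordinates on the cone of distance matrices. The random matrix}

\subsection{Definitions}

Put $\N=\{1,2,\dots\}$ and $\R_+=[0,\infty)$, and let $\|\cdot\|$ be the
maximum norm. A {\it distance matrix} is a symmetric nonnegative matrix
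with zero diagonal that satisfies the triangle inequalities. Let $\cR_k$
be the cone of such matrices of order $k$, and let $\cR$ be the cone of
infinite ones, with the topology of entrywise convergence. Zeros off the
diagonal are allowed. Accordingly, lists of points may contain
repetitions, and points at distance zero are identified when we complete
$(\N,r)$.

A vector $a\in\R^k$ is {\it admissible} for $q\in\cR_k$ if
$$
|a_i-a_j|\le q_{i,j}\le a_i+a_j\qquad (1\le i,j\le k).
$$
Equivalently, the matrix $q^a$ obtained by bordering $q$ with $a$ and a
diagonal zero lies in $\cR_{k+1}$. We write $A(q)$ for the set of
admissible vectors. The upper left corner of order $k$ of a distance
matrix $r$ is denoted by $r^k$, and
$$
c_k(r,n)=(r_{1,n},\dots,r_{k,n})\in A(r^k)\qquad(n>k)
$$
is the top of its $n$th column.

\subsection{Parametrization of admissible vectors}

\begin{lemma}[amalgamation]
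Let $q\in\cR_k$ and $a,b\in A(q)$. Then $(b,h)\in A(q^a)$ if and only if
$$
\|a-b\|\le h\le\min_i\,(a_i+b_i).
$$
This interval is nonempty. In particular, $(b,\|a-b\|)\in A(q^a)$.
\end{lemma}

\begin{proof}
The conditions involving $h$ are $h\ge0$ and $|b_i-h|\le a_i\le b_i+h$;
they amount to $|a_i-b_i|\le h\le a_i+b_i$ for all $i$.
For all $i,j$ we have $a_i\le a_j+q_{i,j}\le a_j+b_j+b_i$, and the same
holds with $a$ and $b$ interchanged. Hence $|a_i-b_i|\le a_j+b_j$.
\end{proof}

Let $T_k=\R_+\times[0,1]^{k-1}$. For $q\in\cR_k$ and $t\in T_k$, define
the vector $\varphi_q(t)=(a_1,\dots,a_k)$ recursively by
\begin{equation}\label{phi}
a_1=t_1,\qquad
a_j=(1-t_j)\max_{i<j}|a_i-q_{i,j}|+t_j\min_{i<j}\,(a_i+q_{i,j})
\quad(1<j\le k).
\end{equation}

\begin{lemma}
The vector $\varphi_q(t)$ is continuous in $(q,t)$, and $\varphi_q$ maps
$T_k$ onto $A(q)$.
\end{lemma}

\begin{proof}
Continuity is clear from (\ref{phi}). The first coordinate ranges over
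$\R_+=A(q^1)$. If $(a_1,\dots,a_{j-1})\in A(q^{j-1})$, apply Lemma 1 to
this vector and $c_{j-1}(q,j)$. It shows that, as $t_j$ ranges over
$[0,1]$, the number $a_j$ in (\ref{phi}) takes exactly those values for
which $(a_1,\dots,a_j)\in A(q^j)$. The claim follows by induction on $j$.
\end{proof}

\subsection{Vershik's random matrix}

Fix a Borel probability measure $\gamma$ of full support on $\R_+$.
The measure $\nu_\gamma$ of \cite[Section 2.4]{V2} is the law of the
matrix whose entries above the diagonal are chosen column by column, from
top to bottom, as follows. Given all earlier entries, $r_{1,n}$ has law
$\gamma$, and $r_{j,n}$, for $1<j<n$, is uniform on the interval
\begin{equation}\label{interval}
\Bigl[\,\max_{i<j}|r_{i,n}-r_{i,j}|,\ \min_{i<j}\,(r_{i,n}+r_{i,j})\Bigr].
\end{equation}
(If the interval is a point, that point is chosen.) In \cite{V2} the
measure $\gamma$ is also assumed to have no atoms. In that case $r$ is
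almost surely a true metric, since $r_{j,n}\ge|r_{1,j}-r_{1,n}|>0$ for
$j<n$. We will not need this assumption.

To realize $\nu_\gamma$, take independent random variables $t_{j,n}$,
$1\le j<n$, where $t_{1,n}$ has law $\gamma$ and the others are uniform
on $[0,1]$. Define the matrix $r=\Phi(t)$ column by column:
$$
c_{n-1}(r,n)=\varphi_{r^{n-1}}(t_{1,n},\dots,t_{n-1,n}),\qquad n=2,3,\dots
$$
By Lemma 2, $r\in\cR$. Its law is $\nu_\gamma$, because $t_{j,n}$ is
independent of the earlier entries, $r_{1,n}=t_{1,n}$, and for $j>1$ the
entry $r_{j,n}$ is the point with relative position $t_{j,n}$ in
(\ref{interval}). The first $k$ steps of the recursion (\ref{phi})
involve only the corner of order $k$. Therefore
\begin{equation}\label{key}
c_k(r,n)=\varphi_{r^k}(t_{1,n},\dots,t_{k,n})\qquad\mbox{for all } n>k.
\end{equation}
Note that the map on the right does not depend on $n$.

\section{Universal matrices and dense sequences in the Urysohn space}

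\begin{definition}[\cite{V2}]
A matrix $r\in\cR$ is {\rm universal} if, for every $k$, the vectors
$c_k(r,n)$, $n>k$, are dense in $A(r^k)$.
\end{definition}

The {\it Urysohn space} \cite{U} is a Polish (complete separable metric)
space $(\cU,\rho)$ such that

1) every Polish space embeds isometrically in $\cU$;

2) every isometry between finite subsets of $\cU$ extends to an isometry
of $\cU$ onto itself.

\noindent
We use these properties only through the {\it extension property}:
\begin{itemize}
\item[(E)] if points $x_1,\dots,x_k$ have distance matrix $q$ and
$a\in A(q)$, then there is a point $x$ with $\rho(x_i,x)=a_i$ for all $i$.
\end{itemize}
To obtain (E), embed the finite space defined by $q^a$ using 1), and move
its first $k$ points to $x_1,\dots,x_k$ using 2).

\begin{theorem}
Let $(X,\rho)$ be a nonempty Polish space with property {\rm(E)}, for
example $\cU$. Every universal matrix $r$ is the distance matrix of a
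dense sequence in $X$. Hence the completion of $(\N,r)$ is isometric to $X$.
\end{theorem}

\begin{proof}
Suppose that $x_1,\dots,x_k\in X$ have distance matrix $r^k$, and let
$y\in X$ and $\epsilon>0$. We claim that the list can be continued to
$x_1,\dots,x_n$, for some $n>k$, with distance matrix $r^n$ and with
$\rho(y,x_n)<\epsilon$.

The vector $a=(\rho(x_i,y))_{i\le k}$ lies in $A(r^k)$. By universality,
there is $n>k$ such that $b=c_k(r,n)$ satisfies $\|a-b\|<\epsilon$.
By Lemma 1, the vector $(b,\|a-b\|)$ is admissible for the distance matrix
of $x_1,\dots,x_k,y$. So (E) gives a point $x_n$ with
$$
\rho(x_i,x_n)=r_{i,n}\quad(i\le k),\qquad
\rho(y,x_n)=\|a-b\|<\epsilon .
$$
Now discard $y$ and use (E) to insert $x_{k+1},\dots,x_{n-1}$ one at a
time, each at the distances prescribed by $r$ from all the $x_i$ already
chosen, including $x_n$. These distances are admissible because $r$ is
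a distance matrix. This proves the claim.

Start from any $x_1$ and apply the claim successively to all pairs
$(y,1/l)$, where $l\in\N$ and $y$ belongs to a countable dense subset
of $X$. The resulting sequence is dense and has distance matrix $r$.
Since $X$ is complete, it is the completion of this sequence.
\end{proof}

\section{The main theorem: almost every matrix is universal}

\begin{theorem}[{Vershik \cite[Theorem 4]{V2}}]
For every probability measure $\gamma$ of full support on $\R_+$,
$\nu_\gamma$-almost every matrix $r$ is universal, and the completion of
$(\N,r)$ is isometric to the Urysohn space.
\end{theorem}

\begin{proof}
For fixed $k$, the vectors $(t_{1,n},\dots,t_{k,n})$, $n>k$, are
independent and identically distributed. Each falls in a given nonempty
open subset of $T_k$ with the same probability $p>0$, so they all miss it
with probability $\lim_{m\to\infty}(1-p)^m=0$. Since $T_k$ has a countable
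base, almost surely these vectors are dense in $T_k$ for every $k$.

Fix an array $t$ with this property and let $r=\Phi(t)$. Whatever the
corner $r^k$ is, $\varphi_{r^k}$ is a continuous map of $T_k$ onto
$A(r^k)$, so it sends dense sets to dense sets. By (\ref{key}), $r$ is
universal. Theorem 1 now identifies the completion.
\end{proof}

The proof of the main theorem is complete. The same coordinates also give
the topological statements of \cite[Theorems 1 and 5]{V2}.

\begin{corollary}
The set $\cM$ of universal matrices is a dense $G_\delta$ in $\cR$.
The measures concentrated on $\cM$ form a dense $G_\delta$ in the space
of Borel probability measures on $\cR$ with the weak topology.
\end{corollary}

\begin{proof}
By Lemma 2, $r\in\cM$ if and only if, for all $k,l\in\N$ and all rational
$s\in T_k$, there is $n>k$ with $\|c_k(r,n)-\varphi_{r^k}(s)\|<1/l$.
For fixed $k,l,s$ this is an open condition on $r$. So
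$\cM=\bigcap_j G_j$ for a sequence of open sets $G_j$; in particular,
$\cM$ is Borel. Again by Lemma 2, $\Phi$ maps the product space of arrays
continuously onto $\cR$. Hence $\nu_\gamma$ has full support, and $\cM$
is dense by Theorem 2.

The measures concentrated on $\cM$ form the intersection of the weakly
open sets $\{\nu:\nu(G_j)>1-1/l\}$. They include all finitely supported
probability measures on $\cM$, which are dense because $\cM$ is dense.
\end{proof}

We close this section with two remarks.

1. The second paragraph of the proof of Theorem 2 is deterministic.
So the theorem holds for any random array $t$, independent or not, whose
truncated columns are almost surely dense in $T_k$ for every $k$.

2. The proof in \cite{V2} asserts more than density: the columns have an
empirical distribution of full support. This also follows from
(\ref{key}). By the strong law of large numbers, the empirical
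distributions of the vectors $(t_{1,n},\dots,t_{k,n})$ almost surely
converge weakly to their common law. Those of the vectors $c_k(r,n)$
then converge to the image of this law under $\varphi_{r^k}$, whose
support is $A(r^k)$. The limit depends on $r^k$, so the ergodicity of the
shift on the first $k\ge2$ rows, stated in \cite[Lemma 5]{V2}, should be
understood conditionally on $r^k$. Indeed, for universal $r$ the
shift-invariant quantity $\liminf_n(r_{1,n}+r_{2,n})$ equals $r_{1,2}$,
which is not almost surely constant.

\section*{Appendix: existence of the Urysohn space}

The proof above took the space $\cU$ as given. For completeness we show
that it exists, by the classical argument (cf.\ \cite{U,M}). Uniqueness
follows from Theorem 1.

The first assertion of Theorem 2 was proved without reference to $\cU$,
so there is a universal matrix $r$. Let $(X,\rho)$ be the completion of
$(\N,r)$, and let $u_n\in X$ be the image of $n$. We check (E) and then
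properties 1) and 2).

Let $x_1,\dots,x_k\in X$, let $a$ be admissible for their distance matrix,
and let $\epsilon>0$. Choose $m$ so that each $x_i$ is within $\epsilon$
of some $u_j$ with $j\le m$. Applying Lemma 1 $m$ times, extend $a$ to a
vector $(a,a')$ admissible for the list $x_1,\dots,x_k,u_1,\dots,u_m$.
Then $a'\in A(r^m)$, so $\|c_m(r,n)-a'\|<\epsilon$ for some $n>m$.
If $\rho(x_i,u_j)<\epsilon$, then $|a_i-a'_j|<\epsilon$. Hence
$|\rho(x_i,u_n)-a_i|<3\epsilon$ for all $i$. Thus (E) holds up to an
arbitrarily small error.

Using this, continue the list and the vector indefinitely: for
$n=k,k+1,\dots$, choose $x_{n+1}$ so that
$$
a_{n+1}:=\max_{i\le n}|\rho(x_i,x_{n+1})-a_i|<2^{-n}.
$$
By Lemma 1 the vector remains admissible at each step. Therefore
$\rho(x_n,x_m)\le a_n+a_m$, and the points $x_n$ converge to some $x$.
The displayed inequality gives $\rho(x_i,x)=a_i$. This proves (E).

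For 1), embed a dense sequence of the given space point by point using
(E), and extend by continuity. For 2), let $x_1,\dots,x_k$ and
$x'_1,\dots,x'_k$ have the same distance matrix. Continue the first list
to a dense sequence $(x_n)$ in which every term occurs infinitely often.
By (E), its distance matrix is universal. The proof of Theorem 1, started
from $x'_1,\dots,x'_k$, gives a dense sequence $(x'_n)$ with the same
matrix. The map $x_n\mapsto x'_n$ extends to the required isometry
of $X$ onto itself.

\end{document}
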